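\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,a4wide}

\let\le\leqslant
\let\ge\geqslant
\let\theta\vartheta
\let\epsilon\varepsilon
\let\setminus\smallsetminus
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\geom}{{\rm geom}}
\newcommand{\arith}{{\rm arith}}
\newcommand{\BP}{{\mathbb{P}}}

\numberwithin{equation}{subsection}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newenvironment{Proof}{\noindent{\bf Proof.}\ }{\hspace*{\fill}$\square$\par\medskip}

\begin{document}

\title{A short proof of Pink's theorem\\
on the iterated monodromy groups\\
of postcritically infinite quadratic morphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pink determined the geometric and arithmetic iterated monodromy groups of every
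quadratic morphism with infinite postcritical orbit in characteristic different
from two. We give a short and self-contained proof of his theorem. One norm
computation bounds both groups from above, and one inertia element for each
level of the tree shows that the bound is attained. All shapes of the
postcritical orbit are treated together. We also recover the description of the
groups by recursive generators, and the Hausdorff dimension and normalizer of
the geometric group.
\end{abstract}

\tableofcontents

\addtocounter{section}{-1}
\section{Introduction}

Let $k$ be a field of characteristic $\ne2$ with separable closure~$\bar k$, and
let $f\in k(x)$ have degree two. It has two critical points
$p_0,q_0\in\BP^1(\bar k)$. Put $p_n:=f^n(p_0)$ and $q_n:=f^n(q_0)$, and let
$P:=\{p_n,q_n\mid n\ge1\}$ be the \emph{postcritical orbit}. A critical point is
alone in its fiber, so $p_1\ne q_1$. Hence there is a unique
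$r\in\{1,2,\ldots,\infty\}$ such that for all $n\ge0$
$$p_{n+1}=q_{n+1}\quad\Longleftrightarrow\quad n\ge r.$$

The iterated preimages of a transcendental point $t$ form a regular rooted
binary tree~$T$. The images in $W:=\Aut(T)$ of the absolute Galois groups of
$k(t)$ and $\bar k(t)$ are the \emph{arithmetic} and the \emph{geometric iterated
monodromy group}, written $G^\arith$ and $G^\geom$. Equivalently, they are the
images of the \'etale fundamental groups of $\BP^1\setminus P$ over $k$
and~$\bar k$. For finite~$r$, Pink \cite{Pink} defines closed subgroups
$G(r)\subset\tilde G(r)$ of $W$ by recursive generators, which we recall in
Subsection~\ref{Recursive}. For infinite $P$ he obtains the following results
\cite[Thms.\ 4.8.1, 4.8.7, 4.8.9, 4.8.10]{Pink}, all of which we prove anew:

\begin{itemize}
\item If $r=\infty$, both groups are equal to~$W$: see Theorem \ref{Main}~(a).

\item If $r<\infty$, then up to conjugacy $G^\geom$ is $G(r)$, while $G^\arith$ is
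$G(r)$ or $\tilde G(r)$ according as the critical points are $k$-rational or
not: see Theorem \ref{Main}~(b). In particular the combinatorial type of $P$
always determines the conjugacy class of~$G^\geom$.

\item The Galois group of the preimage tree of any point outside $P$ is conjugate
to a subgroup of $G^\arith$: see Theorem~\ref{Special}.
\end{itemize}

We work with a group $M(r)\subset W$ defined by one parity condition for each
vertex, where $M(\infty)=W$. The proof has three steps.

\begin{itemize}
\item A closed subgroup of $M(r)$ is the whole group once it contains, for
every~$n$, an element which fixes level $n$ and acts on level $n+1$ by one
transposition (if $n<r$) or by two suitably placed ones (if $n\ge r$): see
Proposition~\ref{Gen}. Applied to Pink's generators, this gives $G(r)=M(r)$.

\item An iterated norm along $f$ has divisor $(p_{r+1})-(q_{r+1})=0$ and is
therefore constant. Its values at $p_1$ and $q_1$ determine all the parities of
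all Galois automorphisms: see Proposition~\ref{Upper}.

\item Inertia at $p_{n+1}$ provides the element required in the first step: see
Proposition~\ref{Lower}.
\end{itemize}

The only tools are norms of rational functions and Hensel's lemma. The argument
in \cite{Pink} goes through a classification of postcritical orbits, generators
and a product relation for the fundamental group, a semirigidity theorem for
such generators, and the normalizer of~$G(r)$. None of these is needed here. We
do not reprove semirigidity, but the Hausdorff dimension and the normalizer take
only a few lines and are included in Subsection~\ref{Size}.

\medskip
The closest earlier work is by Benedetto and Dietrich \cite{BD}. The groups
$M(r)$ and $\tilde M(r)$ below are their $M_{r+1}$ and $\widetilde M_{r+1}$; for
parity conditions of this kind see also Penland--\v{S}uni\'c \cite{PS}. They
identify these groups with Pink's by quoting his formula for the orders of the
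finite quotients. Proposition \ref{Upper} is in substance their Theorem~1.1,
which they derive from formulas for iterated homogeneous discriminants, and their
criterion for equality rests on a further study of generators and cross ratios.
Two other ideas are borrowed. The use of inertia at a new branch point to obtain
a full wreath product comes from Odoni \cite{Odoni} and
Juul--Kurlberg--Madhu--Tucker \cite{JKMT}. Moving a pair of odd permutations
around by transitivity on pairs of vertices at a given distance is done in degree
three by Benedetto et al.\ \cite{BDN}, and in all degrees $\ge3$ by Juul
\cite[Lemmas 2.13, 3.1]{Juul}. What we add is the norm computation, and the
observation that a single criterion applies directly both to the inertia elements
and to Pink's generators. No result of these papers is used in the proofs.

\section{The groups and their realization}

We take the vertices of $T$ to be the words in the letters $0$ and~$1$. The level
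of a word $y$ is its length, its children are $y0$ and $y1$, and its ancestors are
its initial segments. Let $T_n$ consist of the levels $\le n$, and for a subgroup
$G\subset W$ let $G_n$ be its image in $\Aut(T_n)$. Subsections \ref{Parity}
to~\ref{Size} are pure group theory; the morphism $f$ enters in
Subsection~\ref{Monodromy}.

\subsection{Groups defined by parity conditions}\label{Parity}

We say that $g\in W$ \emph{swaps at} a vertex $y$ if $g(y0)=g(y)1$. Put
$s(g,y):=-1$ in that case and $s(g,y):=1$ otherwise. The function $s(g,\cdot)$
determines $g$ and can be prescribed arbitrarily. The image $g(y)$ depends only on
its values at the proper ancestors of~$y$. Moreover
$s(gg',y)=s(g,g'(y))\,s(g',y)$.

Fix an integer $r\ge1$. The \emph{block} $B(v)$ of a vertex $v$ is the set of its
$2^r$ descendants $r$ levels further down. The blocks partition each level
$n\ge r$. Put
$$\epsilon(g,v)\ :=\prod_{y\in B(v)}s(g,y).$$
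As $g'$ maps $B(v)$ onto $B(g'(v))$, we have
\begin{equation}\label{Cocycle}
\epsilon(gg',v)\ =\ \epsilon(g,g'(v))\,\epsilon(g',v).
\end{equation}
Thus the following are closed subgroups of~$W$:
\begin{align*}
M(r)\ &:=\ \{g\in W\mid \epsilon(g,v)=1\text{ for all }v\},\\
\tilde M(r)\ &:=\ \{g\in W\mid \epsilon(g,v)\text{ is independent of }v\}.
\end{align*}
Since the blocks are disjoint, the function $\epsilon(g,\cdot)$ can also be
prescribed arbitrarily. In particular $[\tilde M(r):M(r)]=2$. For $r=\infty$ there
are no blocks, and we put $M(\infty):=W$.

\subsection{A criterion for generation}\label{Generation}

Here we allow $1\le r\le\infty$ and write $M:=M(r)$. By a \emph{basic set} of
level $n$ we mean a single vertex of level $n$ if $n<r$, and a pair of vertices of
level $n$ at distance $2r$ if $n\ge r$. Such a pair has one vertex in each of the
two halves of some block. An element of $W$ is \emph{$n$-elementary} if it is
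trivial on $T_n$ and the vertices of level $n$ at which it swaps form a basic set.
This property is invariant under conjugation in~$W$.

\begin{Lem}\label{Trans}
On each level, $M$ acts transitively on the vertices and on the basic sets.
\end{Lem}

\begin{Proof}
This is true for~$W$: to move a pair, move its last common ancestor and then act
separately on the two subtrees below it. So let $S$ be a vertex or a basic set,
and let $w\in W$. Two proper ancestors of elements of $S$ on the same level have
distance $<2r$. Hence every block contains a vertex which is not such an ancestor.
In each block $B(v)$ with $\epsilon(w,v)=-1$, change the sign of $s(w,\cdot)$ at
one vertex of this kind. The result is an element $g\in M$ with $g(S)=w(S)$.
\end{Proof}

\begin{Prop}\label{Gen}
If a closed subgroup $G\subset M$ contains an $n$-elementary element for every
$n\ge0$, then $G=M$.
\end{Prop}

\begin{Proof}
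We prove $G_n=M_n$ by induction, the case $n=0$ being trivial. Given $G_n=M_n$, we
must show that $G_{n+1}$ contains the kernel of $M_{n+1}\to M_n$. Identify an
element of this kernel with the set $S$ of vertices of level $n$ at which it
swaps. Multiplication becomes symmetric difference, and conjugation by $g$ becomes
$S\mapsto g(S)$. By assumption $G_{n+1}$ contains one basic set, so by Lemma
\ref{Trans} and $G_n=M_n$ it contains all basic sets of level~$n$. For $n<r$ this
finishes the proof. For $n\ge r$, any two vertices in the same half of a block
form the symmetric difference of two basic sets. Thus $G_{n+1}$ contains every
pair within a block, and hence every set meeting each block in an even number of
vertices. By the definition of~$M$, these sets make up the kernel.
\end{Proof}

\subsection{Recursive generators}\label{Recursive}

Let $r<\infty$. Let $\sigma\in W$ change the first letter of each nonempty word,
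and for $g_0,g_1\in W$ let $(g_0,g_1)\in W$ send $iv$ to $ig_i(v)$. Following
\cite[(4.2.1), (4.8.8)]{Pink}, consider the equations
\begin{equation}\label{Rec}
\left\{\begin{array}{ll}
a_1=\sigma,\qquad a_{r+1}=(a_r,b_r),\quad
  & a_i=(a_{i-1},1)\ \ \text{for $i>1$, $i\ne r+1$,}\\[3pt]
b_1=(b_r,b_r^{-1})\,\sigma,
  & b_j=(b_rb_{j-1}b_r^{-1},1)\ \ \text{for $1<j\le r$,}\\[3pt]
\tilde w=(\tilde w,b_r\tilde w). &
\end{array}\right.
\end{equation}
They have a unique solution in~$W$, since they express the restrictions to
$T_{n+1}$ through those to~$T_n$. Pink's group $G(r)$ is topologically generated
by the $a_i$ and~$b_j$, and $\tilde G(r)$ is generated by $G(r)$ and~$\tilde w$.

For $n\ge1$ let $\sgn_n(g)$ be the product of $s(g,y)$ over all $y$ of level
$n-1$. This is a continuous homomorphism $W\to\{\pm1\}$, and $\sgn_{r+1}(g)$ is
the value of $\epsilon(g,\cdot)$ at the root. For $g=(g_0,g_1)\,\sigma^\lambda$
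the definitions give, with $i+\lambda$ taken modulo~$2$,
\begin{equation}\label{Descent}
\sgn_{n+1}(g)=\sgn_n(g_0)\sgn_n(g_1)
\qquad\text{and}\qquad
\epsilon(g,iv)=\epsilon(g_{i+\lambda},v).
\end{equation}

\begin{Prop}\label{Same}
We have $G(r)=M(r)$ and $\tilde G(r)=\tilde M(r)$.
\end{Prop}

\begin{Proof}
By induction on $j\le r$, the elements $a_j$ and $b_j$ are $(j-1)$-elementary, and
$\sgn_n$ takes the value $-1$ on them exactly for $n=j$. Therefore
$a_{r+1}=(a_r,b_r)$ is $r$-elementary and all its signs are~$1$. It follows in
turn that every $a_i$ with $i>r$ is $(i-1)$-elementary with all signs~$1$. In
particular $\sgn_{r+1}$ is trivial on~$G(r)$.

By (\ref{Rec}) every $g\in G(r)$ has the form $(g_0,g_1)\,\sigma^\lambda$ with
$g_0,g_1\in G(r)$. So (\ref{Descent}) and induction on the level of $v$ show that
$\epsilon(g,v)=1$ for all $g\in G(r)$ and all~$v$. Thus $G(r)\subset M(r)$, and
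Proposition \ref{Gen} gives equality.

Finally, $\sgn_{r+1}(\tilde w)=\sgn_r(b_r)=-1$. Since $b_r\in M(r)$, the formulas
(\ref{Cocycle}) and (\ref{Descent}) give
$\epsilon(\tilde w,iv)=\epsilon(\tilde w,v)$ for both letters~$i$. So
$\epsilon(\tilde w,\cdot)$ is identically $-1$, that is,
$\tilde w\in\tilde M(r)\setminus M(r)$.
\end{Proof}

\subsection{Size and normalizer}\label{Size}

We keep $r<\infty$. This subsection is not needed for Theorem~\ref{Main}.

\begin{Prop}\label{Normalizer}
\begin{enumerate}
\item[(a)] For $n\ge r$ we have $\log_2|G(r)_n|=2^n-2^{n-r}$. Hence the Hausdorff
dimension $\lim_n\log_2|G(r)_n|/(2^n-1)$ is equal to $1-2^{-r}$.
\item[(b)] The normalizer $N(r)$ of $G(r)$ in $W$ consists of those $w$ for which
$\epsilon(w,\cdot)$ is constant on each level. These constants define an
isomorphism $N(r)/G(r)\cong\prod_{n\ge0}\{\pm1\}$.
\end{enumerate}
\end{Prop}

\begin{Proof}
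An element of $M(r)_n$ is given by $2^n-1$ signs, subject to one condition on each
of $2^{n-r}-1$ disjoint blocks. This proves (a). For $w\in W$ and $g\in M(r)$,
formula (\ref{Cocycle}) gives
$$\epsilon(wgw^{-1},w(v))\,\epsilon(w,v)\ =\ \epsilon(wg,v)\ =\ \epsilon(w,g(v)).$$
By Lemma \ref{Trans} it follows that $wM(r)w^{-1}\subset M(r)$ if and only if
$\epsilon(w,\cdot)$ is constant on each level. By (\ref{Cocycle}) these $w$ form a
group, which is therefore $N(r)$, and the constants define a homomorphism on it
with kernel $M(r)$. It is onto because $\epsilon(w,\cdot)$ can be prescribed.
\end{Proof}

By (\ref{Descent}), the elements $w_1=(1,b_r)$ and $w_{i+1}=(w_i,w_i)$ of
\cite[\S4.6]{Pink} map to the generators of the successive factors. So the
isomorphism in (b) agrees with the one found there.

\subsection{Iterated monodromy groups}\label{Monodromy}

Let $f$, $p_n$, $q_n$, $P$ and $r$ be as in the introduction. Put
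$u(x):=(x-p_0)/(x-q_0)$, leaving out the numerator or denominator if the
corresponding point is~$\infty$. Let $h_1\in\bar k(x)$ have divisor
$(p_1)-(q_1)$. Then $h_1\circ f$ has divisor $2(p_0)-2(q_0)$, so we can scale
$h_1$ to achieve
$$h_1\circ f\ =\ u^2.$$

Consider any field $K\supset k$, with separable closure $\bar K\supset\bar k$, and
any point $t\in\BP^1(K)\setminus P$. The group $\Gal(\bar K/K)$ acts on the binary
tree $\coprod_{n\ge0}f^{-n}(t)$, none of whose vertices lies in~$P$. A
\emph{labeling} is a choice, for every vertex~$y$, of an order $y0,y1$ of its two
preimages. This amounts to an identification of the tree with~$T$, and changing it
conjugates the action by an element of~$W$. Since $u$ is injective, for every
vertex $y$ we have
\begin{equation}\label{Roots}
u(y0)^2=h_1(y)\in\bar K^\times\qquad\text{and}\qquad u(y1)=-u(y0).
\end{equation}
For $\gamma\in\Gal(\bar K/K)$ put $\theta(\gamma):=1$ if $\gamma$ fixes $p_0$
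and~$q_0$, and $\theta(\gamma):=-1$ if it exchanges them.

\begin{Prop}\label{Upper}
If $r<\infty$, there is a labeling such that $\epsilon(\gamma,v)=\theta(\gamma)$
for all $\gamma\in\Gal(\bar K/K)$ and all vertices~$v$.
\end{Prop}

\begin{Proof}
Define $h_{n+1}\in\bar k(x)$ recursively as the norm of $h_n$ along~$f$, so that
$$h_{n+1}(x)\ =\prod_{f(y)=x}h_n(y),$$
where preimages are counted with multiplicity. Norms push divisors forward, so
$h_n$ has divisor $(p_n)-(q_n)$. Thus $h_r$ has degree one, and $h_{r+1}$ is a
nonzero constant. Neither $p_r$ nor $q_r$ is critical, as they are distinct points
of one fiber. We may therefore evaluate the product at $x=p_1$ and $x=q_1$, and
find $h_r(p_0)^2=h_{r+1}=h_r(q_0)^2$. Since $h_r$ is injective, this means that
for some $c\in\bar k^\times$
$$h_r(p_0)=c,\qquad h_r(q_0)=-c,\qquad h_{r+1}=c^2.$$

For each vertex $v$ put $\Delta(v):=\prod_{y\in B(v)}u(y0)$. As $B(v)=f^{-r}(v)$,
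formula (\ref{Roots}) gives $\Delta(v)^2=h_{r+1}(v)=c^2$. Reversing the order of
the children of one $y\in B(v)$ changes the sign of $\Delta(v)$ and of no other
$\Delta(v')$. So we can choose the labeling such that $\Delta(v)=c$ for all~$v$.

Now fix $\gamma$ and write $\theta:=\theta(\gamma)$. Acting on coefficients,
$\gamma$ fixes $f$ and takes $u$ to~$u^\theta$ (if $\theta=-1$, neither critical
point is~$\infty$). Hence it takes each $h_n$ to~$h_n^\theta$, and so
$$\gamma(c)\ =\ h_r(\gamma(p_0))^\theta\ =\ \theta\,c^\theta.$$
On the other hand
$\gamma(u(y0))=u(\gamma(y0))^\theta=s(\gamma,y)\,u(\gamma(y)0)^\theta$ by
(\ref{Roots}). The product over $y\in B(v)$ yields
$$\gamma(c)\ =\ \gamma(\Delta(v))
\ =\ \epsilon(\gamma,v)\,\Delta(\gamma(v))^\theta
\ =\ \epsilon(\gamma,v)\,c^\theta.$$
Comparing the two expressions gives $\epsilon(\gamma,v)=\theta$.
\end{Proof}

For the rest of this subsection let $P$ be infinite, and let $K=k(t)$ with $t$
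transcendental. Put $P_n:=\{p_1,q_1,\ldots,p_n,q_n\}$, so that $f^m$ is \'etale
over $\BP^1\setminus P_n$ for all $m\le n$.

\begin{Lem}\label{New}
The critical points can be named so that $p_{n+1}\notin P_n$ for all $n\ge0$.
\end{Lem}

\begin{Proof}
Since $f(P_n)\subset P_{n+1}$, a relation $p_{n+1}\in P_n$ persists for all
larger~$n$, and so does a relation $q_{n+1}\in P_n$. If both kinds occurred, we
would have $P_{n+1}=P_n$ for all large~$n$, and $P$ would be finite.
\end{Proof}

\begin{Prop}\label{Lower}
The group $G^\geom$ contains an $n$-elementary element for every $n\ge0$.
\end{Prop}

\begin{Proof}
Name the critical points as in Lemma~\ref{New}. Put $z:=t-p_{n+1}$, or $z:=1/t$ if
$p_{n+1}=\infty$. Then $\bar k(t)\subset F:=\bar k((z))$, and we extend this to an
embedding of $\bar K$ in a separable closure~$\bar F$. Choose
$\gamma\in\Gal(\bar F/F)$ with $\gamma(\sqrt z)=-\sqrt z$. It acts on the tree as
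an element of~$G^\geom$, which we claim is $n$-elementary.

For $m\le n$ the map $f^m$ is \'etale over $p_{n+1}$. By Hensel's lemma, the
vertices of level $m$ thus lie in $\BP^1(F)$, and reduction $y\mapsto\bar y$ modulo
$z$ maps them bijectively onto $f^{-m}(p_{n+1})$. In particular $\gamma$ is trivial
on~$T_n$.

Let $y$ have level~$n$. Then $y-\bar y$ (or $1/y$ if $\bar y=\infty$) is a
uniformizer of~$F$, because $t=f^n(y)$ makes $z$ a power series in it. So $h_1(y)$
has valuation $\pm1$ if $\bar y\in\{p_1,q_1\}$, and valuation $0$ otherwise. All
units of $\bar k[[z]]$ are squares. By (\ref{Roots}), therefore, $\gamma$ swaps at
$y$ exactly when $\bar y\in\{p_1,q_1\}$.

The fiber $f^{-n}(p_{n+1})$ always contains~$p_1$, and it contains $q_1$ if and
only if $n\ge r$. So $\gamma$ swaps at one vertex of level $n$ if $n<r$, and at two
if $n\ge r$. In the second case their ancestors $j$ levels up reduce to $p_{j+1}$
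and~$q_{j+1}$, and so they coincide exactly when $j\ge r$. The two vertices thus
have distance~$2r$.
\end{Proof}

We can now put the pieces together.

\begin{Thm}[Pink]\label{Main}
Let $P$ be infinite.
\begin{enumerate}
\item[(a)] If $r=\infty$, then $G^\geom=G^\arith=W$.
\item[(b)] If $r<\infty$, then for a suitable labeling we have $G^\geom=G(r)$ and
$$G^\arith\ =\ \begin{cases}
G(r)&\text{if $p_0$ and $q_0$ are $k$-rational,}\\
\tilde G(r)&\text{otherwise.}
\end{cases}$$
A Galois automorphism acts through $G(r)$ if and only if it fixes $p_0$ and~$q_0$.
\end{enumerate}
\end{Thm}

\begin{Proof}
If $r<\infty$, take the labeling from Proposition~\ref{Upper}. As $\theta$ is
trivial on $\Gal(\bar K/\bar k(t))$, the closed subgroup $G^\geom$ lies in~$M(r)$.
For $r=\infty$ this inclusion holds trivially. In both cases Propositions
\ref{Lower} and \ref{Gen} give $G^\geom=M(r)$, which proves~(a). For $r<\infty$,
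Proposition \ref{Upper} also says that each $\gamma$ acts through $\tilde M(r)$,
and through its subgroup $M(r)$ of index $2$ exactly when $\theta(\gamma)=1$. With
Proposition \ref{Same} this proves~(b).
\end{Proof}

The number $r$ can be read off from the set $P$ with its self-map $f$ and its
marked points $p_1,q_1$. So these combinatorial data determine $G^\geom$ up to
conjugacy. In case (b), Proposition \ref{Upper} further shows that the induced
homomorphism $\Gal(\bar k/k)\to N(r)/G(r)\cong\prod_{n\ge0}\{\pm1\}$ is
$(\theta,\theta,\ldots)$, which is \cite[Thm.\ 4.8.7]{Pink}.

\subsection{Specialization}

Let $k'$ be any extension field of~$k$, and let $x'\in\BP^1(k')\setminus P$. Choose
a labeling of the preimage tree of~$x'$, and let $G_{x'}\subset W$ be the image of
the absolute Galois group of~$k'$.

\begin{Thm}\label{Special}
\begin{enumerate}
\item[(a)] If $r<\infty$, a conjugate of $G_{x'}$ lies in $\tilde G(r)$, and even
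in $G(r)$ if the critical points are $k'$-rational. Here $P$ may be finite.
\item[(b)] If $P$ is infinite, a conjugate of $G_{x'}$ lies in $G^\arith$.
\end{enumerate}
\end{Thm}

\begin{Proof}
Part (a) is Proposition \ref{Upper} for $K=k'$ and $t=x'$, combined with
Proposition~\ref{Same}. Part (b) follows from (a) and Theorem~\ref{Main}.
\end{Proof}

\addcontentsline{toc}{section}{References}
\begin{thebibliography}{9}
\footnotesize

\bibitem{BDN}
Benedetto, R.L., DeGroot, W., Ni, X., Seid, J., Wei, A., Winton, S.:
{\it Arboreal Galois groups for cubic polynomials with colliding critical points.}
{\tt arXiv:2404.04034}

\bibitem{BD}
Benedetto, R.L., Dietrich, A.:
{\it Arboreal Galois groups for quadratic rational functions with colliding
critical points.}
{\tt arXiv:2307.16284}

\bibitem{Juul}
Juul, J.:
{\it Rational functions with large iterated monodromy groups.}
Preprint (December 2026). {\tt arXiv:2612.27707}

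\bibitem{JKMT}
Juul, J., Kurlberg, P., Madhu, K., Tucker, T.J.:
{\it Wreath products and proportions of periodic points.}
{\tt arXiv:1410.3378}

\bibitem{Odoni}
Odoni, R.W.K.:
The Galois theory of iterates and composites of polynomials.
{\it Proc. London Math. Soc.} (3) {\bf 51} (1985), 385--414.

\bibitem{PS}
Penland, A., \v{S}uni\'c, Z.:
{\it Finitely constrained groups of maximal Hausdorff dimension.}
{\tt arXiv:1406.0522}

\bibitem{Pink}
Pink, R.:
{\it Profinite iterated monodromy groups arising from quadratic morphisms with
infinite postcritical orbits.}
Preprint (September 2013). {\tt arXiv:1309.5804}

\end{thebibliography}
\end{document}
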